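# The universal order-one invariant of planar N-center Stark–Zeeman systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cieliebak, Frauenfelder and Zhao defined four $J^+$-like invariants of periodic orbits in two-center Stark–Zeeman systems and proposed that $N$ centers should give $2^N$ such invariants. For every $N$ we classify all order-one invariants of Stark–Zeeman homotopy, with values in any abelian group. They all come from one explicit invariant, whose range we determine. Already for two centers there are infinitely many independent integer invariants. As a special case we construct the $2^N$ proposed invariants and find their optimal moduli and all relations among them. This also corrects one independence statement in the two-center theory.

## 1. Introduction

### 1.1 Stark–Zeeman homotopies

Fix distinct centers $c_1,\dots,c_N\in\mathbb C$ and put $P=\mathbb C\setminus\{c_1,\dots,c_N\}$. A *curve* is an oriented immersion $K:S^1\to P$ whose only multiple points are transverse double points. Its rotation number is $r(K)$, and its winding number about $c_j$ is $w_j(K)$. Isotopies and regular homotopies always take place in $P$.

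A *kink* is a small simple loop inserted in an arc and enclosing no center. Its sign is $+1$ if it is counterclockwise, that is, on the left of the arc, and $-1$ otherwise. Consider the following moves.

* $(I_\infty)$: birth or death of a kink in the unbounded component of $\mathbb C\setminus K$.
* $(I_j)$: birth or death of a small loop around $c_j$ through a cusp at $c_j$. The local model is $q=c_j+z^2$, where $z=t\pm i(\lambda+t^2)$ and $\lambda$ passes through $0$.
* $(II^+)$, $(II^-)$: passage through a direct, respectively inverse, self-tangency. The passage is *positive* if it creates two double points.
* $(III)$: passage through a triple point.

A *Stark–Zeeman homotopy* consists of isotopies and these moves, with $(II^+)$ forbidden. For $N=1,2$ this is the definition of [CFK, CFZ]. It describes generic families of simple periodic orbits of a particle attracted by the centers and subject to exterior electric and magnetic fields, when the Hill's region is a disc. The analysis leading to these moves is local and does not depend on $N$.

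An *invariant* is a function on curves that is constant under Stark–Zeeman homotopies. An invariant with values in an abelian group has *order at most one* if, for every immersion with two direct self-tangencies that is otherwise generic, its alternating sum over the four resolutions vanishes.

### 1.2 Previous results

For $N=0$ there is Arnold's invariant $J^+$ [A]. For $N=1$, Cieliebak, Frauenfelder and van Koert [CFK] defined two invariants $\mathcal J_1,\mathcal J_2$.

For two centers $E,M$, Cieliebak, Frauenfelder and Zhao [CFZ] defined $\mathcal J_0,\mathcal J_E,\mathcal J_M,\mathcal J_{E,M}$. These are obtained from $J^+$ of the curve, of its two Levi-Civita lifts, and of its Birkhoff lift. The last is defined only modulo $2n$, where $n$ is the absolute winding number of that lift. Their main results concern the joint range of the four invariants. For example, if $w_E,w_M$ are even, the only relation besides parities is
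$$\mathcal J_0+\mathcal J_E+\mathcal J_M+\mathcal J_{E,M}\equiv n \pmod 4. \tag{1}$$
In their Section 7 they ask for finer invariants and propose $2^N$ invariants for $N$ centers. (Numbering refers to the arXiv version.)

The later work known to me, such as [KK, M, HK], computes the existing invariants or studies them under bifurcations. All these invariants have order one.

### 1.3 New results

Rotate the plane so that the centers have distinct real parts, and let $L_j$ be the upward vertical ray from $c_j$. Put
$$G=\langle s_1,\dots,s_N\mid s_1^2=\dots=s_N^2=1\rangle .$$
The *word* of a path in $P$ is the element of $G$ obtained by writing $s_j$ at each crossing with $L_j$. This induces the quotient of $\pi_1(P)$ by the squares of the meridians. A curve determines a conjugacy class $\gamma\subset G$, its *class*, which all the moves preserve.

A *type* $\langle x,y\rangle$ is an unordered pair of elements of $G$, up to simultaneous conjugation. Let $T_\gamma$ be the set of types with $xy\in\gamma$, and put $o=\langle1,g\rangle$ for $g\in\gamma$. A double point or self-tangency $p$ divides a curve into two loops, whose words give a type $\tau_p\in T_\gamma$.

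For $g=s_{i_1}\cdots s_{i_\ell}\in\gamma$ put
$$C_k=\langle s_{i_1}\cdots s_{i_k},\ s_{i_{k+1}}\cdots s_{i_\ell}\rangle,\qquad D_j(g)=\sum_{k:\ i_k=j}(C_k-C_{k-1})\in\mathbb Z[T_\gamma].$$
Inserting $s_is_i$ in the word does not change this sum, so it depends only on $g$. Let $R_\gamma$ be the subgroup generated by all $D_j(g)$ with $g\in\gamma$ and $1\le j\le N$, and set
$$A_\gamma=\mathbb Z[T_\gamma]/R_\gamma .$$

**Theorem A.** Fix $N$, a class $\gamma$, and a curve $K_0$ of class $\gamma$.

1. Formula (2) below defines an invariant $\mathcal J(K)\in\frac14\mathbb Z[T_\gamma]/2R_\gamma$ of curves of class $\gamma$. A positive $(II^+)$ move of type $\tau$ adds $2\tau$. Any two values differ by an element of $2\mathbb Z[T_\gamma]/2R_\gamma$, so
$$\delta(K_0,K)=\tfrac12\bigl(\mathcal J(K)-\mathcal J(K_0)\bigr)\in A_\gamma$$
is well defined.
2. For any abelian group $B$, the $B$-valued invariants of order at most one on the class $\gamma$ are exactly the functions
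$$K\mapsto v_0+\varphi\bigl(\delta(K_0,K)\bigr),\qquad v_0\in B,\quad\varphi\in\operatorname{Hom}(A_\gamma,B).$$
The pair $(v_0,\varphi)$ is unique.
3. Every element of $A_\gamma$ equals $\delta(K_0,K)$ for some $K$ regularly homotopic to $K_0$. In particular, $K$ has the same rotation and winding numbers as $K_0$.

For $N=2$ write $e=s_1$, $m=s_2$ and $u=em$. The conjugacy classes are $[1]$, $[e]$, $[m]$ and $[u^n]$ for $n\ge1$.

**Theorem B.** For $N=2$ each $A_\gamma$ is free abelian of infinite rank, with the following basis.

* For $\gamma=[1]$: the types $\langle x,x^{-1}\rangle$ with $x\in\{e,m\}\cup\{u^k:k\ge0\}$.
* For $\gamma=[s]$, $s\in\{e,m\}$: the types $\langle u^k,u^{-k}s\rangle$ with $k\ge0$.
* For $\gamma=[u^n]$, put $\alpha_k=\langle u^k,u^{n-k}\rangle$ and $\beta_k=\langle u^ke,u^{k-n}e\rangle$. A basis consists of the $\alpha_k$ with $k\in\mathbb Z\setminus\{0\}$ and $k\le n/2$, together with $\beta_0$ and, if $n$ is even, $\beta_1$.

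For every $N\ge2$ and every $\gamma$, the group $A_\gamma$ surjects onto a free abelian group of infinite rank.

For $S\subset\{1,\dots,N\}$, the double cover
$$X_S=\Bigl\{(q,y):y^2=\prod_{j\in S}(q-c_j)\Bigr\}\to\mathbb C$$
regularizes the collisions with the centers in $S$. Let $\chi_S:G\to\{\pm1\}$ be the character that sends $s_j$ to $-1$ exactly when $j\in S$. Call $S$ *even* if $\chi_S(\gamma)=1$, and *odd* otherwise. The set $\mathcal E$ of even subsets has $2^N$ elements if all $w_j$ are even, and $2^{N-1}$ otherwise.

For even $S$ a curve has two closed lifts to $X_S$. Let $n_S$ be the divisibility of the class of either lift in $H_1(X_S;\mathbb Z)$, with $n_S=0$ for the zero class. For odd $S$ the preimage is a single closed curve, which we call the lift.

**Theorem C.** Fix a class $\gamma$.

1. For even $S$, the number $n_S$ depends only on $\gamma$. There is an explicit invariant $J_S$, defined modulo $2n_S$, which under $(II^+)$ moves increases by $2$ for each positive direct self-tangency of one lift. The modulus is optimal: if a $\mathbb Z/\nu$-valued invariant ($\nu\ge0$) has these jumps, then $\nu\mid 2n_S$.
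2. For odd $S$, the only numerical invariant with this jump rule is, up to an additive constant, $J_S:=2J_\emptyset-1$.
3. The vectors $\bigl(J_S(K)-J_S(K_0)\bigr)_{S\in\mathcal E}$ that occur are exactly the reductions modulo $(2n_S)_S$ of the vectors $z\in(2\mathbb Z)^{\mathcal E}$ satisfying
$$\sum_{S\in\mathcal E}\chi_S(x)\,z_S\equiv0\pmod{|\mathcal E|}\qquad\text{for all }x\in G .$$
All of them occur with $K$ regularly homotopic to $K_0$.
4. If $N\ge2$, every curve is regularly homotopic to infinitely many curves that share all its values $J_S$ and are pairwise not Stark–Zeeman homotopic.

Section 7 identifies the $J_S$ with the known invariants for $N\le2$ and proves the following.

**Corollary D.** Let $N=2$.

1. The invariant $\mathcal J_{E,M}\in2\mathbb Z/2n\mathbb Z$ is the reduction of an integer invariant of order one.
2. If $w_E+w_M$ is odd, then $\mathcal J_{E,M}=2\mathcal J_0-1$.

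Part 2 corrects [CFZ, Proposition 6.22], which asserts that $\mathcal J_0,\mathcal J_M,\mathcal J_{E,M}$ can be prescribed independently when $w_E$ is odd and $w_M$ is even.

For $N\ge3$ we give a presentation of $A_\gamma$, not a basis. We do not claim that $\mathcal J$ is a complete invariant of Stark–Zeeman homotopy.

### 1.4 Related ideas

Splitting $J^+$ according to the two loops at a tangency goes back to Arnold and Aicardi. Tchernov developed it for fronts on surfaces and orbifolds [T1, T2]. Those theories do not allow the move $(I_\infty)$, which is the source of our relations $R_\gamma$.

Our formula is in the spirit of the double-point formulas of Polyak [P] and Nowik [N]. The sum $\mu_b$ below is a version of Turaev's self-intersection sum, and Lemma 2 is a Whitney-type formula, as in [BP]. Knots in 3-manifolds have analogous order-one theories, due to Kirk–Livingston, Schneiderman [Sc] and Kosanović [Ko].

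The proofs of Theorems A–C use two outside facts. First, a generic regular homotopy consists of isotopies and moves $(II^\pm)$, $(III)$ [A]. Second, two immersed arcs in $P$ that agree near their ends are regularly homotopic relative to the ends if they are homotopic relative to the ends and have the same total turning [Sm].

## 2. The invariant

For a closed curve define
$$\rho(K)=r(K)-\tfrac12\sum_jw_j(K).$$
If the curve has a corner, the turning angle there is taken in $(-\pi,\pi)$. The number $\kappa=\rho(K)-\lfloor\rho(K)\rfloor\in\{0,\frac12\}$ depends only on the class of $K$.

Let $b$ be a point of $K$ that is not a double point. Traverse $K$ starting from $b$. A double point $p$ is then visited at times $t_1<t_2$. Put
$$K_p=K|_{[t_1,t_2]},\qquad\varepsilon_p=\operatorname{sign}\det\bigl(K'(t_2),K'(t_1)\bigr),\qquad\mu_b=\sum_p\varepsilon_p\tau_p .$$
Thus $K_p$ is the loop at $p$ that misses $b$, and $\varepsilon_p$ is the sign of the turning angle at its corner.

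At a crossing of $K$ with a ray $L_j$, read the cyclic word of $K$ as $s_jy$, starting with that crossing. Let $W=\sum\pm\langle s_j,y\rangle$, summed over all crossings with all rays. The sign is $+$ for a counterclockwise crossing about $c_j$.

Call $b$ *exterior* if it is adjacent to the unbounded component of $\mathbb C\setminus K$. In that case put $\sigma=+1$ if this component is on the left of $K$ at $b$, and $\sigma=-1$ if it is on the right. Writing $\rho=\rho(K)$, define
$$U_b=(1+\sigma\rho)\,o+\sum_p\bigl(1-2\varepsilon_p\,\rho(K_p)\bigr)\tau_p,\qquad Y_b=\mu_b-\tfrac12W-(\rho+\sigma)\,o,$$
$$\boxed{\ \mathcal J(K)=U_b+\kappa Y_b\pmod{2R_\gamma}.\ }\tag{2}$$
When $\sum w_j$ is even, $\mathcal J$ is simply $U_b$.

**Lemma 1.** Consider a modification of $K$ during which $b$ stays exterior and lies outside the disc where any move takes place. The following hold in $\frac12\mathbb Z[T_\gamma]$.

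(a) Isotopies and the moves $(II^-)$, $(III)$, $(I_j)$ preserve $U_b$ and $Y_b$.

(b) A positive $(II^+)$ move of type $\tau$ preserves $Y_b$ and adds $2\tau$ to $U_b$.

(c) Inserting a kink of sign $\eta$ at any parameter $t$ preserves $Y_b$ and adds
$$(\sigma\eta-1)\,o-2\eta\sum_{p:\ t\in K_p}\varepsilon_p\tau_p$$
to $U_b$.

*Proof.* When a double point crosses $L_j$, both its words are conjugated by $s_j$, so its type is unchanged. Two consecutive opposite crossings of $K$ with $L_j$ contribute $\pm(\langle s_j,s_jy\rangle-\langle s_j,ys_j\rangle)=0$ to $W$. Hence $W$ is invariant under homotopy in $P$.

A double point that stays transverse during a regular homotopy keeps its data $\tau_p,\varepsilon_p,\rho(K_p)$. This settles isotopies and $(III)$.

A positive $(II^\pm)$ move creates two double points $p_+,p_-$ with $\varepsilon_{p_\pm}=\pm1$. They have the same type $\tau$, and their loops have the same winding numbers. So $Y_b$ is unchanged, and $U_b$ changes by
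$$\bigl(2-2\,(r(K_{p_+})-r(K_{p_-}))\bigr)\tau .$$
Just after the tangency, the smooth parts of the two loops have nearly equal total turning. For a direct tangency both corner angles are near $0$, so the rotation numbers agree. For an inverse tangency the corner angles are near $+\pi$ and $-\pi$, so $r(K_{p_+})-r(K_{p_-})=1$. The changes are therefore $2\tau$ and $0$.

In the model for $(I_j)$ we have $q'=2zz'$. The turning of the arc minus half its winding about $c_j$ therefore equals the turning of $z$, which varies continuously with $\lambda$. Hence $\rho(K)$ and all the old values $\rho(K_p)$ are preserved. The homotopy class of the arc changes by the insertion of a meridian to the power $2\eta$, where $\eta=\pm1$ is the orientation of the newborn loop. So all the old types are preserved too.

The new double point has $\varepsilon_p=\eta$ and $\rho(K_p)=\eta/2$, so it contributes $0$ to $U_b$. Its type is $\langle s_j,s_jy\rangle$, where $y$ is the word of the curve read from the place of the move. The sum $W$ changes by
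$$\eta\bigl(\langle s_j,s_jy\rangle+\langle s_j,ys_j\rangle\bigr)=2\eta\,\tau_p .$$
Thus $\mu_b-\frac12W$ is unchanged. This proves (a) and (b).

A kink adds $\eta$ to $\rho(K)$, and to $\rho(K_p)$ whenever $t\in K_p$. Its own double point has type $o$ and $\varepsilon_p=\rho(K_p)=\eta$. Substitution gives (c). ∎

Next we change the base point. Say that $K$ is in *general position* if its vertical tangencies are nondegenerate, and if its vertical tangencies, its double points and the centers have pairwise distinct real parts.

A parameter $t$ is *regular* if $\operatorname{Re}K(t)$ is none of these real parts. A regular point is *visible* if no point of $K$ lies vertically above it. Put $d(t)=\operatorname{sign}\operatorname{Re}K'(t)$, and let $g_t\in\gamma$ be the word of $K$ read from $t$. A visible point is exterior, with $\sigma=d(t)$.

**Lemma 2.** (a) If $K$ is in general position and $b,b'$ are visible, then
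$$Y_{b'}-Y_b=-2\sum_{(t,j)}d(t)\,D_j(g_t),$$
where the sum runs over the times $t$ between $b$ and $b'$ at which $K(t)$ is vertically below a center $c_j$.

(b) For any two exterior points of any curve, $Y_{b'}-Y_b\in2R_\gamma$.

*Proof.* (a) For parameters $t\ne t'$ off the rays, let $\tau(t,t')$ be the type formed by the words of the two arcs into which they divide $K$. For regular $t$ put
$$F(t)=\sum_{K(t')\text{ vertically above }K(t)}d(t')\,\tau(t,t'),\qquad Q(t)=\mu_t-2F(t)-d(t)\,o .$$
At a visible point $F=0$, so $Y_t=Q(t)-\frac12W-\rho\,o$. We follow $Q$ as $t$ increases. Only five kinds of events can affect it.

*(i) The point $K(t)$ passes through a double point $p=K(t')$.* Put $\epsilon=\operatorname{sign}\det(K'(t),K'(t'))$. The sign $\varepsilon_p$ changes from $-\epsilon$ to $\epsilon$, so $\mu_t$ changes by $2\epsilon\tau_p$. Let $a,a'$ be the slopes of the branches at $t,t'$. The other branch enters the sum $F$ if $d(t)(a'-a)>0$, and leaves it otherwise. Hence $F$ changes by $d(t)d(t')\operatorname{sign}(a'-a)\,\tau_p=\epsilon\tau_p$, and $Q$ is unchanged.

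*(ii) The point $K(t)$ passes through a vertical tangency.* Here $d(t)$ changes from $d_0$ to $-d_0$. If the point moves upward, $F$ loses a term $-d_0o$. If it moves downward, $F$ gains a term $d_0o$. In both cases $Q$ changes by $-2d_0o+2d_0o=0$.

*(iii) The point $K(t)$ passes below a vertical tangency.* Two terms with the same type and opposite signs enter or leave $F$, so $Q$ is unchanged.

*(iv) The point $K(t)$ crosses $L_j$.* All the points $K(t')$ above it cross $L_j$ at the same moment. Both words of each $\tau(t,t')$ are conjugated by $s_j$, so $Q$ is unchanged.

*(v) The point $K(t)$ passes below $c_j$.* Write $g_t=s_{i_1}\cdots s_{i_\ell}$, with one letter for each crossing with a ray. For each $k$ with $i_k=j$, one of the parameters $t'$ passes through the $k$-th crossing. It moves forward if $d(t')=d(t)$ and backward otherwise. In either case its term $d(t')\tau(t,t')$ changes by $d(t)(C_k-C_{k-1})$. The other terms are unchanged. Hence $Q$ changes by $-2d(t)D_j(g_t)$.

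Adding these changes proves (a).

(b) Take a horizontal line above $K$ and all the centers. Join $b$ and $b'$ to it by disjoint embedded arcs that lie in the unbounded component, stay below the line, and avoid the centers. Push thin fingers of $K$ along these arcs, carrying $b$ and $b'$ at the tips, and perturb to general position. This is an isotopy, so it preserves $Y_b$ and $Y_{b'}$. Both points are now visible, and (a) applies. ∎

**Lemma 3.** Suppose two immersions $S^1\to P$ agree outside a parameter interval and near its ends, and have the same word on the interval. Then they are connected by regular homotopies and moves $(I_j)$, $(I_\infty)$, all supported in the interval. Consequently, any two curves of the same class are connected by isotopies and the moves of §1.1, including $(II^+)$.

*Proof.* The two arcs differ in $\pi_1(P)$ by a product of conjugates of meridians to the powers $\pm2$. To insert such a factor, pull a finger along the conjugating path until it is the only strand near $c_j$, and apply $(I_j)$. Both signs are available, because the tip can be turned to have $c_j$ on either side. So we may assume that the arcs are homotopic in $P$.

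Now pull a finger far outside the rest of the curve, with its tip traversed in either direction, and apply $(I_\infty)$. This changes the total turning by $\pm2\pi$ as desired. Once the total turnings agree, Smale's theorem applies.

Given two curves of the same class, use an isotopy to make them agree on a short arc. Drag this arc of one curve around a suitable loop in $P$, so that the words read from it become equal in $G$. Then apply the first assertion. ∎

**Proof of Theorem A(1).** We have
$$U_b+\rho Y_b=(1-\rho^2)\,o-\tfrac12\rho W+\sum_p\Bigl(1+\varepsilon_p\bigl(\rho-2\rho(K_p)\bigr)\Bigr)\tau_p .$$
Changing $b$ may replace $K_p$ by the complementary loop. The two loops have opposite corner angles, so their values of $\rho$ add up to $\rho(K)$. Both $\varepsilon_p$ and $\rho-2\rho(K_p)$ therefore change sign, and the displayed expression is independent of $b$. Since
$$U_b+\kappa Y_b=(U_b+\rho Y_b)-\lfloor\rho\rfloor Y_b,$$
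Lemma 2(b) shows that (2) is independent of $b$.

For a move $(II^\pm)$, $(III)$ or $(I_j)$, choose an exterior point of the singular curve away from the singularity. It stays exterior near the critical moment, and Lemma 1(a),(b) apply.

For $(I_\infty)$, choose $b$ immediately before the kink. Then $\eta=\sigma$, and no old loop $K_p$ contains the kink. By Lemma 1(c) nothing changes.

The assertion about differences of values now follows from Lemma 3. ∎

## 3. Realization: proof of Theorem A(3)

The following operations preserve the regular homotopy class, and keep all existing double points with their types. For the operations with kinks, the first claim holds because the two kinks have opposite signs.

* Insert two adjacent kinks of opposite signs. By Lemma 1(c), this adds $-o$ to $\delta$.
* Fold a short arc into three parallel strands. Push the third across the second and then across the first. These are a $(II^-)$ move and a positive $(II^+)$ move of type $o$, so this adds $+o$.
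* Given a double point $p$, insert a kink of sign $\eta$ just before the first passage through $p$, and a kink of sign $-\eta$ just after it. By Lemma 1(c), this adds $\eta\varepsilon_p\tau_p-o$.

We can therefore add to $\delta$ any integer combination of $o$ and the types of existing double points.

Every type can be made to occur at a double point. Let $g$ be the word of the curve read from a point $z$. Every element of $T_\gamma$ has the form $\langle x,x^{-1}g\rangle$. Push a thin finger from $z$ along a generic immersed path with word $x^{-1}$, ending by crossing the curve just after $z$. At this last crossing, one of the two loops runs back along the finger and so has word $x$.

The finger only creates double points, in pairs, by moves $(II^\pm)$. It therefore changes $\delta$ by a sum of types of the newly created double points.

Given $a\in\mathbb Z[T_\gamma]$, use fingers to create all the types in its support. The difference between $a$ and the resulting value of $\delta$ is then a combination of types of existing double points. The three operations remove this difference. ∎

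## 4. Universality: proof of Theorem A(2)

The jump of $v_0+\varphi\circ\delta$ at a direct tangency depends only on its type, so this invariant has order at most one. Uniqueness of $(v_0,\varphi)$ follows from A(3).

Conversely, let $v$ have order at most one. For an immersion $K^*$ with one quadratic direct self-tangency, and otherwise generic, let $v'(K^*)$ be the jump of $v$ under the positive passage.

**Step 1: $v'(K^*)$ depends only on the type of the tangency.**

The jump is preserved by ambient isotopies and by all moves performed away from the tangency. For $(II^+)$ this is the order condition. It is also preserved when a third strand passes transversally through the tangency point, since one resolution then undergoes an isotopy and the other undergoes two $(III)$ moves. Hence $v'$ is preserved by regular homotopies that fix the two tangent germs.

Order the germs so that the first lies to the left of the second. This gives an ordered pair of words $(x,y)$, where $x$ is read from the first germ to the second.

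Suppose two such immersions have simultaneously conjugate ordered pairs. Move one tangency onto the other by an ambient isotopy, so that the germs coincide. Choose the path of the tangency point so that the ordered pairs become equal. Applying Lemma 3 to each of the two complementary arcs shows that the jumps agree. Every pair $(x,y)$ occurs, since the germs can be joined by arcs with any prescribed words.

It remains to exchange $x$ and $y$. Take an immersion whose two branches are locally the graphs of $0$ and $t^3$, oriented by $t$, and joined by arcs with words $x,y$. Replace $t^3$ by $t^3-\lambda t+c$ with $\lambda>0$ small. As $c$ increases, the number of local intersections goes from one to three and back to one.

The two curves with one local intersection are isotopic, as one sees by passing through $\lambda<0$. So the two tangencies have the same jump. Their germs are in opposite left–right order, so their ordered pairs are $(x,y)$ and $(y,x)$.

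Thus there is a homomorphism $\varphi:\mathbb Z[T_\gamma]\to B$ that gives all the jumps of $v$.

**Step 2: $\varphi(D_j(g))=0$ for every $g\in\gamma$ and every $j$.**

Take the graph of a function over a short interval around $\operatorname{Re}c_j$, traversed to the right. Choose the interval to contain no other $\operatorname{Re}c_i$. Choose the graph to pass below $c_j$ and to have its endpoints $b,b'$ higher than all the centers.

Close it up by an arc from $b'$ to $b$ with word $g$, obtaining a curve $K$ in general position with $b,b'$ visible. Both points have $\sigma=+1$, so Lemma 2(a) gives
$$\mu_{b'}-\mu_b=Y_{b'}-Y_b=-2D_j(g).$$

Let $K_1$ and $K_2$ be obtained from $K$ by inserting a positive kink just after $b$ and just after $b'$, respectively. Both insertions are $(I_\infty)$ moves, so $v(K_1)=v(K_2)$. By Lemma 1(c),
$$U_b(K_2)-U_b(K_1)=-2\sum_{p:\ b'\in K_p}\varepsilon_p\tau_p=\mu_{b'}-\mu_b=-2D_j(g).$$

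Sliding the small kink along the graph is a regular homotopy from $K_1$ to $K_2$ during which $b$ stays exterior. By Lemma 1(a),(b), the signed sum of the types of its $(II^+)$ moves is exactly $-D_j(g)$ in the free abelian group $\mathbb Z[T_\gamma]$. Hence
$$0=v(K_2)-v(K_1)=-\varphi(D_j(g)).$$

So $\varphi$ descends to $A_\gamma$. The function $v-\varphi\circ\delta$ is unchanged by all moves, including $(II^+)$, and is constant by Lemma 3. ∎

## 5. Proof of Theorem B

Let $N=2$. Then $G$ is the infinite dihedral group, with rotations $u^k$ and reflections $u^ke$.

**The class $[1]$.** The empty word gives $D_j(1)=0$, so $R_\gamma=0$. The types are $\langle x,x^{-1}\rangle$, with $x$ taken up to conjugation and inversion. This is the stated list.

**The class $[s]$.** Each type consists of a rotation and a reflection, so it has the form $\langle u^k,u^{-k}s\rangle$. Conjugation by $s$ replaces $k$ by $-k$. The conjugacy class of the rotation determines $|k|$. So the types are indexed by $k\ge0$.

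The reduced word of any $g\in\gamma$ is an alternating palindrome of odd length $\ell$. The type $C_k$ is determined by the length of its piece of even length, so $C_k=C_{\ell-k}$. In $D_j(g)$, the terms of the letters $k$ and $\ell+1-k$ therefore cancel, and the term of the middle letter is zero. Again $R_\gamma=0$.

**The class $[u^n]=\{u^n,u^{-n}\}$.** Every type is $\langle x,x^{-1}u^n\rangle$ for some $x$. Two elements $x,x'$ give the same type exactly when $x'$ is conjugate to $x$ or to $x^{-1}u^n$ under the centralizer $\langle u\rangle$ of $u^n$. So the types are the $\alpha_k$ and $\beta_k$, subject only to
$$\alpha_k=\alpha_{n-k},\qquad\beta_k=\beta_{k+2}=\beta_{k-n}.$$

By telescoping, $D_1(g)+D_2(g)=C_\ell-C_0=0$. The word $(em)^n$ gives
$$D_1(u^n)=\sum_{k=0}^{n-1}(\beta_k-\alpha_k).\tag{3}$$
Conjugating the prefixes of $(me)^n$ by $e$ gives $D_2(u^{-n})=\sum_{k=0}^{n-1}(\beta_{k+1}-\alpha_k)$. This is the same element, because $\beta_n=\beta_0$.

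So $R_\gamma$ is generated by (3). The type $\alpha_0=\alpha_n$ occurs in (3) with coefficient $-1$, and eliminating it leaves the stated basis.

**General $N\ge2$.** Send $s_3,\dots,s_N$ to $1$, and denote images in the dihedral group by bars. The map $T_\gamma\to T_{\bar\gamma}$ is onto, because $x$ is arbitrary in $\langle x,x^{-1}g\rangle$. It sends $D_j(g)$ to $D_j(\bar g)$ for $j\le2$, and to $0$ for $j>2$. Hence $A_\gamma$ surjects onto $A_{\bar\gamma}$. ∎

## 6. Proof of Theorem C

**(1)** For even $S$, define a linear map by
$$\varphi_S\langle x,y\rangle=\tfrac12\bigl(1+\chi_S(x)\bigr)\in\{0,1\}.$$
It is well defined because $\chi_S(x)=\chi_S(y)$. A tangency of type $\langle x,y\rangle$ gives a self-tangency of a chosen lift exactly when its two loops lift to closed loops, that is, when $\varphi_S\langle x,y\rangle=1$.

We claim that $\varphi_S(R_\gamma)=n_S\mathbb Z$. For $S=\emptyset$ both sides vanish. Otherwise $X_S$ is glued from two copies of the simply connected region $\mathbb C\setminus\bigcup_{j\in S}L_j$, along one line over each $L_j$ with $j\in S$. It is therefore homotopy equivalent to a graph with two vertices joined by $|S|$ edges, and
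$$H_1(X_S)=\Bigl\{(h_j)\in\mathbb Z^S:\sum h_j=0\Bigr\}.$$
This is a direct summand of $\mathbb Z^S$.

A lift of a curve with word $g=s_{i_1}\cdots s_{i_\ell}$ has, up to a common sign, the coordinates
$$h_j=\sum_{k:\ i_k=j}\chi_S(s_{i_1}\cdots s_{i_{k-1}}).$$
Inserting $s_is_i$ does not change this vector, and conjugating $g$ changes it at most by a sign. Thus $n_S=\gcd_{j\in S}h_j$ depends only on $\gamma$. Directly from the definitions, $\varphi_S(D_j(g))$ equals $-h_j$ for $j\in S$ and $0$ for $j\notin S$. This proves the claim.

Hence
$$J_S(K):=\varphi_S\bigl(\mathcal J(K)\bigr)\in\tfrac14\mathbb Z/2n_S\mathbb Z$$
is an invariant with the required jumps. If a $\mathbb Z/\nu$-valued invariant has these jumps, then $2\varphi_S$ vanishes on $R_\gamma$ modulo $\nu$, by Theorem A(2). So $\nu\mid2n_S$.

**(2)** For odd $S$, every $(II^+)$ move lifts to two such moves of the single lifted curve. The prescribed jump is always $4$, and this is the jump of $2J_\emptyset$. Apply Lemma 3.

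**(3)** Let $H$ be the quotient of $G^{\rm ab}=(\mathbb Z/2)^N$ by the image of $\gamma$. The $\chi_S$ with $S\in\mathcal E$ are exactly the characters of $H$, so $|H|=|\mathcal E|$. The two entries of a type have the same image in $H$, and every element of $H$ arises in this way.

By Theorem A(1),(3), the vectors that occur are precisely the reductions of the vectors
$$z_S=\sum_{h\in H}a_h\bigl(1+\chi_S(h)\bigr),\qquad a_h\in\mathbb Z.\tag{4}$$
All of them occur within the regular homotopy class of $K_0$.

The vectors (4) have even entries. They satisfy the congruences, because orthogonality of characters gives
$$\sum_S\chi_S(x)\bigl(1+\chi_S(h)\bigr)=|H|\,(\mathbf 1_{x=0}+\mathbf 1_{x=h})\qquad(x,h\in H).$$

Conversely, let $z$ have even entries and satisfy the congruences. Then
$$a_h=\frac1{|H|}\sum_S\chi_S(h)z_S-\mathbf 1_{h=0}\,\frac{z_\emptyset}2$$
is an integer. By orthogonality, $\sum_ha_h\chi_S(h)=z_S-z_\emptyset/2$ for all $S\in\mathcal E$. In particular $\sum_ha_h=z_\emptyset/2$. Adding these two identities gives (4).

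**(4)** By Theorem B, the map $(2\varphi_S)_S$ from $A_\gamma$ to the finitely generated group $\bigoplus_{S\in\mathcal E}\mathbb Z/2n_S$ has infinite kernel. Realize the elements of this kernel by Theorem A(3). The resulting curves have the same values $J_S$ and pairwise different values of $\mathcal J$. ∎

## 7. Comparison with the known invariants

Let $N=2$. By their definitions, $\mathcal J_0,\mathcal J_E,\mathcal J_M,\mathcal J_{E,M}$ have the same jumps as $J_\emptyset,J_{\{E\}},J_{\{M\}},J_{\{E,M\}}$. By Lemma 3 it suffices to compare them on one curve in each class.

**Class $[1]$.** On a small circle enclosing no center, (2) and all four old invariants vanish.

**Class $[e]$.** On a small counterclockwise circle around $E$ we have $\rho=\frac12$, $\sigma=-1$ and $W=o$. So $U_b=\frac12o$ and $Y_b=0$. Both quadruples equal $(\frac12,0,\frac12,0)$. The class $[m]$ is symmetric.

**Class $[u^n]$.** Take
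$$K^n(\theta)=\bigl(C+\cos(\theta/n)\bigr)e^{i\theta},\qquad 0\le\theta\le2\pi n,$$
with $C$ large and base point $\theta=0$. It has $n-1$ double points, whose loops have $r=w_E=w_M=k$ for $k=1,\dots,n-1$. All values of $\rho$ vanish, so
$$\mathcal J(K^n)=\alpha_0+\alpha_1+\dots+\alpha_{n-1}.\tag{5}$$
Hence $J_\emptyset=n$ and $J_{\{E,M\}}\equiv n$. For even $n$ we also get $J_{\{E\}}=J_{\{M\}}=n/2$.

On the other side, $J^+(K^n)=-n(n-1)$ [CFZ, Example 6.13], and one Birkhoff lift of $K^n$ is diffeomorphic to $K^n$. This gives $\mathcal J_0=n$ and $\mathcal J_{E,M}\equiv n-n^2$. For even $n$ the same example gives $\mathcal J_E=\mathcal J_M=n/2$. For odd $n$ both equal $2\mathcal J_0-1$ [CFZ, Proposition 6.19].

Put $n=0$ for the classes $[1],[e],[m]$. In every class we obtain
$$\mathcal J_0=J_\emptyset,\qquad\mathcal J_E=J_{\{E\}},\qquad\mathcal J_M=J_{\{M\}},\qquad\mathcal J_{E,M}\equiv J_{\{E,M\}}-n^2\pmod{2n}.$$
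When $|\mathcal E|=4$, the congruences of Theorem C(3) reduce to the single condition $\sum z_S\equiv0\pmod4$. Together with the values on the curves above, this recovers (1).

For $N=1$, the same small circles give $\mathcal J_1=J_\emptyset$ and $\mathcal J_2=J_{\{1\}}$. Here $A_{[1]}=\mathbb Z^2$, with basis $o,\langle s_1,s_1\rangle$, and $A_{[s_1]}=\mathbb Z$, with basis $o$. So for one center the invariants of [CFK] determine every invariant of order one. By Theorem C(4), the corresponding statement fails for every $N\ge2$.

**Proof of Corollary D.** (1) Only the classes $[u^n]$ with $n\ge1$ need an argument. Define
$$\varphi(\alpha_0)=1-n,\qquad\varphi(\alpha_k)=1\ \ (k\ne0,n),\qquad\varphi(\beta_k)=0 .$$
This kills the relation (3). In this class $\kappa=0$ and $U_b$ has integer coefficients, so
$$\widehat{\mathcal J}_{E,M}=\varphi(\mathcal J)-n(n-1)$$
is an integer invariant of order one.

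Since $\varphi\equiv\varphi_{\{E,M\}}\pmod n$, its jumps agree with those of $\mathcal J_{E,M}$ modulo $2n$. By (5), its value on $K^n$ is $-n(n-1)$. Lemma 3 shows that it reduces to $\mathcal J_{E,M}$. This is consistent with the optimality in Theorem C(1), because the jump at type $o$ has been changed from $2$ to $2-2n$.

(2) If $w_E+w_M$ is odd, the class is $[e]$ or $[m]$. Both $\mathcal J_{E,M}$ and $2\mathcal J_0-1$ increase by $4$ under every positive $(II^+)$ move. Both vanish on a small circle around one center. By Lemma 3 they are equal. ∎
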